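\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tcov}{\tau_{\mathrm{cov}}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Mixing and cover times of the self-repelling walk on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
We study the continuous time self-repelling walk on a finite tree. Together with its
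local times, it forms the event-chain Monte Carlo algorithm for the Gaussian free field.
We show that its mixing time from the flat profile is, up to an explicit error, the
number of vertices times the free energy of the field at a universal temperature, and we
characterize the trees with a cutoff. We also show that its cover time is of the order of
the number of vertices times the expected maximum of the field. The proofs rest on a
renewal description of the jump times, Hellinger estimates and a quantile coupling.
\end{abstract}

\noindent\textbf{MSC Classification 2020:} 60J25, 60K35, 60K05, 60G15, 65C05.

\section{Introduction}

\subsection{The model and main results}

Self-repelling (or ``true'' self-avoiding) walks were introduced in \cite{APP}, and most of
their theory concerns infinite lattices, see \cite{Toth,TW,TV}. More recently they have
appeared on finite graphs as sampling algorithms. The walk and its local times form an
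instance of event-chain Monte Carlo \cite{BKW,Maggs,EL}, and a close variant is a model of
metadynamics \cite{JLZ}. Two questions are basic for these uses: how long does it take to
reach equilibrium, and how long does it take to visit every vertex?

Both are largely open. On a cycle with $n$ vertices, Eberle and L\"orler \cite{EL} bound
the $L^2$ relaxation time from below by a multiple of $n^{3/2}$. They obtain an upper bound
of order $n^2$ after adding random relocations of the walker, and they point out that for
the original process even the order in $n$ of the rate of convergence is unknown.
Simulations are reported in \cite{Krauth}. Ergodicity on a segment of fixed length is
proved in \cite{JLZ} for exponential jump rates. Cover times have been studied numerically,
see \cite{Grassberger}, and rigorously on the star for a discrete time model \cite{DA}. For
recurrence on infinite trees we refer to \cite{Nguyen}. By contrast, the cover time of the
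simple random walk is described on every graph by the Gaussian free field \cite{DLP,Ding}.

In this paper we answer both questions for all finite trees. Let $V$ be the vertex set of a
tree with $n\geq2$ vertices and diameter $D$. We consider the piecewise deterministic
Markov process $(X_t,L_t)_{t\geq0}$ on $V\times\dR^V$ with generator
\begin{equation}\label{eq:gen}
\mathcal{A}f(x,\ell)=\partial_{\ell(x)}f(x,\ell)
+\sum_{y\sim x}\bigl(\ell(x)-\ell(y)\bigr)_+\bigl(f(y,\ell)-f(x,\ell)\bigr),
\end{equation}
started from an arbitrary vertex $X_0=o$ and the flat profile $L_0=0$. Thus $L_t(x)$ is the
time spent at $x$, and the walker only jumps to neighbors where it has spent less time.
These are the rates of \cite{EL}.

Write $\avg{\ell}=n^{-1}\sum_x\ell(x)$, so that $\avg{L_t}=t/n$. Let $\psi$ be the Gaussian
free field with $\avg{\psi}=0$: its increments along the edges are independent standard
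Gaussian variables. The invariant law $\pi$ of $(X_t,L_t-t/n)$ is the product of the
uniform law on $V$ and the law of $\psi$. We set
\[
d(t)=\bigl\|\mathrm{Law}(X_t,L_t-t/n)-\pi\bigr\|_{\mathrm{TV}},
\qquad \tmix(\varepsilon)=\inf\{t\geq 0: d(t)\leq\varepsilon\}.
\]

Our answer involves one universal constant. Let $\rho(r)=re^{-r^2/2}$, $r\geq0$, be the
Rayleigh density and $\hat\rho(z)=\int_0^\infty e^{-zr}\rho(r)\,dr$. Define
\begin{equation}\label{eq:beta}
\gamma=\min\{-\re z : z\in\mathbb{C}\setminus\{0\},\ \hat\rho(z)^2=1\},\qquad \beta=2\gamma .
\end{equation}
Lemma~\ref{lem:renewal} shows that this minimum exists and is positive. The free energy and
the expected maximum of the field are
\[
F=\frac1\beta\log\sum_{x\in V}e^{\beta\psi(x)},\qquad M=\dE\max_{x\in V}\psi(x).
\]
Our main result says that $t\mapsto d(t)$ is essentially the tail of $nF$.

\begin{thm}[Distance to equilibrium]\label{th:mix}
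There is a universal constant $C$ such that, for every finite tree, every starting vertex,
every $s\geq0$ and every $u\geq1$,
\[
\dP(F>s+r)-7e^{-u}\leq d(ns)\leq \dP(F>s-r)+7e^{-u},
\qquad r=C\bigl(\sqrt{\log n}+\log D+u\bigr).
\]
\end{thm}

A sequence of trees with starting vertices has a \emph{cutoff} if
$\tmix(\varepsilon)/\tmix(1-\varepsilon)\to1$ for all $\varepsilon\in(0,1)$.

\begin{cor}[Mixing time and cutoff]\label{cor:cutoff}
For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that, for every
finite tree and every starting vertex,
\[
\bigl|\tmix(\varepsilon)-n\,\dE F\bigr|\leq C_\varepsilon\, n\bigl(\sqrt D+\sqrt{\log n}\bigr).
\]
A sequence of trees with $n\to\infty$ has a cutoff if and only if $\dE F/\sqrt D\to\infty$.
\end{cor}

The cover time $\tcov$ is the first time at which all vertices have been visited. It is
governed by the zero temperature version of $F$.

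\begin{thm}[Cover time]\label{th:cover}
There are universal constants $c,C>0$ such that the following statements hold.
\begin{enumerate}[i)]
\item Let $\varphi=\psi-\psi(o)$. For every finite tree, every $h>0$ and every $u\geq1$,
\[
\dP\bigl(\max\varphi>h+Cu\log^2(2D)\bigr)-e^{-u}\leq \dP_o\bigl(L_{\tcov}(o)>h\bigr)
\leq\dP\bigl(\max\varphi>h-C\log(2D)\bigr).
\]
\item For every finite tree,
$\ c\,nM\leq\max_{o}\dE_o\tcov\leq n\bigl(M+C\log(2D)\bigr)$.
\item Along any sequence of trees with $M/\sqrt D\to\infty$, and for any starting vertices,
$\tcov/(nM)$ converges to $1$ in $L^1$.
\end{enumerate}
\end{thm}

Since $M\geq\sqrt{D/2\pi}$, the two bounds in ii) have the same order. For the simple random
walk on a tree, the expected cover time from the worst vertex is of order $nM^2$
\cite{DLP}, and it is equivalent to $nM^2$ when $M/\sqrt D\to\infty$ \cite{Ding}.
Self-repulsion therefore replaces $M^2$ by $M$.

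\begin{rem}[The value of $\beta$]
The solutions of $\hat\rho(z)^2=1$ are twice the eigenvalues of the one-dimensional zigzag
process with standard Gaussian target, which describes the difference of local times across
one edge. So $\beta$ is four times the spectral gap of that process. The numerical value
$0.425665$ of the gap given in \cite{BVL} yields $\beta\approx1.70$. No proof below uses this
value.
\end{rem}

\begin{ex}[Segments and stars]
On a segment, $F-\max\psi$ is at most $\beta^{-1}\log n$. If $B$ is a standard Brownian motion,
Theorem~\ref{th:mix} and Donsker's theorem give
\[
d(sn^{3/2})\xrightarrow[n\to\infty]{}\dP\Bigl(\max_{[0,1]}B-\int_0^1B_v\,dv>s\Bigr)
\]
at each continuity point $s>0$ of the right-hand side. This law is computed in \cite{MC}.
On a star, $\tmix(\varepsilon)\sim\beta^{-1}n\log n$ is much larger than
$\dE_o\tcov\sim n\sqrt{2\log n}$.
\end{ex}

\begin{ex}[Regular trees]
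Consider the $k$-ary tree of depth $N$, with $k\geq2$ fixed and $N\to\infty$. The classical
asymptotics for the maximum and the free energy of branching random walks \cite{DS,BPP} give
$\dE_o\tcov\sim nN\sqrt{2\log k}$ and
\[
\frac{\tmix(\varepsilon)}{nN}\longrightarrow
\begin{cases}
\sqrt{2\log k}&\text{if }k\leq e^{\beta^2/2},\\[2pt]
\beta^{-1}\log k+\beta/2&\text{if }k>e^{\beta^2/2}.
\end{cases}
\]
Numerically $e^{\beta^2/2}\approx4.26$. So mixing and covering happen at the same time for
$k\leq4$, while mixing takes strictly longer for $k\geq5$.
\end{ex}

\begin{rem}[Scope]
We only treat the flat initial profile, and we make no claim on $L^2$ relaxation times. The
absence of cycles is essential in Lemma~\ref{lem:construction}. In particular the circle
considered in \cite{EL} is not covered by our results.
\end{rem}

Our starting point is a Ray--Knight description of the local times, in the manner of
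T\'oth \cite{Toth} and T\'oth--Vet\H{o} \cite{TV}. It gives the law of the profile at inverse
local times, and integrating over these times gives the occupation measure, as in
\cite{Toth}. Since $t$ can be read from $L_t$, the occupation measure of the pair
$(X,L)$ determines its law at almost every fixed time. The resulting density is a product
over the edges, and we analyze it by the Hellinger method of Kakutani \cite{Kakutani} in its
martingale form \cite{JS}. For the cover time we compare the local times with the free field
edge by edge, as Ding \cite{Ding} does for the simple random walk.

After fixing notation, we describe in Section~\ref{sec:basic} the jump times and the
Ray--Knight kernels. Theorem~\ref{th:mix} and Corollary~\ref{cor:cutoff} are proved in
Section~\ref{sec:mix}, and Theorem~\ref{th:cover} in Section~\ref{sec:cover}.

\subsection{Preliminaries}

The letters $c$ and $C$ denote positive universal constants, which may change from line to
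line. We write $Z$ for a standard Gaussian variable, $\Phi$ for its distribution function and
$g_s$ for the density of $s+Z$. The letter $R$ stands for a variable with density $\rho$. Its
hazard rate at $r$ is $r$, its mean is $\sqrt{\pi/2}$, and
\begin{equation}\label{eq:overshoot}
\dP(R-a>v\mid R>a)=e^{-av-v^2/2}\leq\dP(R>v)\qquad\text{for }a,v\geq0 .
\end{equation}

The variance of $\psi(x)-\psi(y)$ is the distance between $x$ and $y$. Averaging over $y$
gives $\Var\psi(x)\leq D$. Considering the two ends of a longest path, we see that
$\Var\psi(x)\geq D/4$ for some $x$, and that $M\geq\sqrt{D/2\pi}$. By Jensen's inequality,
\begin{equation}\label{eq:Fbounds}
\max\psi\vee\beta^{-1}\log n\ \leq\ F\ \leq\ \max\psi+\beta^{-1}\log n .
\end{equation}
We use Gaussian concentration \cite{Ledoux} in the following form. If $\xi$ is $\psi$ or
$\psi-\psi(o)$, and if $f$ is $1$-Lipschitz for the supremum norm, then
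\begin{equation}\label{eq:conc}
\dP\bigl(f(\xi)-\dE f(\xi)>v\bigr)\leq e^{-v^2/2D}\qquad\text{for }v\geq0.
\end{equation}

For $x\in V$, the following objects appear throughout:
\begin{itemize}
\item $\theta_x(h)=\inf\{t\geq 0:L_t(x)>h\}$ is the inverse local time, for $h>0$,
\item $\Lambda^{x,h}=L_{\theta_x(h)}$ is the profile at that time,
\item $\Gamma^{x,h}$ is a field with the law of $h+\psi-\psi(x)$, for $h\in\dR$.
\end{itemize}
When the tree is rooted at $x$, we write $e^-$ and $e^+$ for the parent and child ends of an
edge $e$. Its \emph{type} $i(e)$ is $1$ if $e$ lies on the path from $x$ to $o$, and $0$
otherwise.

\section{Basic properties of the local times}\label{sec:basic}

\subsection{Distribution of the jump times}

Attach to each edge $e$ a renewal sequence $0=S_0^e<S_1^e<\cdots$ whose increments have
density $\rho$, independently for different edges. Put $S^e_{-1}=0$. Consider the following
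rule: \emph{if the walker is at $x$, and an edge $e$ at $x$ has been crossed $k$ times so far,
then the walker crosses $e$ when $L_t(x)$ reaches $S^e_{k+1}$.} Almost surely the numbers
$S^e_k$ with $k\geq1$ are all distinct, so there are no ties.

\begin{lem}[Renewal construction]\label{lem:construction}
This rule defines the process \eqref{eq:gen} for all times, and $L_t(x)\to\infty$ for every
$x$. Moreover, if at time $t$ the edge $e=\{x,y\}$ has been crossed $k$ times and the walker is
on the same side of $e$ as $x$, then
\begin{equation}\label{eq:leapfrog}
L_t(y)=S^e_k\qquad\text{and}\qquad S^e_{k-1}\leq L_t(x)\leq S^e_{k+1}.
\end{equation}
\end{lem}

\begin{proof}
Since the graph is a tree, $L_t(y)$ does not change while the walker is on the side of $x$,
and the walker can only leave that side through $e$. This gives \eqref{eq:leapfrog} for $k=0$.
The next crossing occurs when $L_t(x)=S^e_{k+1}$ and $L_t(y)=S^e_k$, so \eqref{eq:leapfrog}
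follows for all $k$ by induction.

Condition on the trajectory up to time $t$, with $X_t=x$. The first unused increments of the
edges at $x$ are still independent. By \eqref{eq:leapfrog}, all that is known about the one
attached to $\{x,y\}$ is that it exceeds $(L_t(x)-L_t(y))_+$. Since the hazard rate of $R$ at
$r$ is $r$, the jump rates are those of \eqref{eq:gen}.

The $k$-th crossing of $e$ cannot occur before time $S^e_k$, so there is no explosion. Some
local time is therefore unbounded. By \eqref{eq:leapfrog}, an edge with unbounded local time at
one end is crossed infinitely often, and then the local time at its other end is unbounded too.
\end{proof}

For a renewal sequence $(S_k)$ as above and $s\geq0$, let $N(s)=\max\{k\geq 0:S_k\leq s\}$. For
$i\in\{0,1\}$, let $Y_i(s)$ be the one among $S_{N(s)}$ and $S_{N(s)+1}$ whose index has parity
$i$. Denote its law by $\kappa_i(s,\cdot)$. The map $s\mapsto Y_i(s)$ is non decreasing, and
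$Y_0(0)=0$.

\begin{prop}[Ray--Knight description]\label{prop:RK}
Fix $x\in V$ and $h>0$, and root the tree at $x$. Almost surely $\Lambda^{x,h}(x)=h$ and
\[
\Lambda^{x,h}(e^+)=Y^e_{i(e)}\bigl(\Lambda^{x,h}(e^-)\bigr)\qquad\text{for every edge }e .
\]
Hence $\Lambda^{x,h}$ is a Markov chain indexed by the tree, with kernel $\kappa_{i(e)}$ on $e$.
\end{prop}

\begin{proof}
At time $\theta_x(h)$ the walker is at $x$, so it is on the side of $e^-$ for every $e$. The
number $k$ of crossings of $e$ is odd exactly when $o$ is on the other side, that is, when
$i(e)=1$. By induction on the distance to $x$, the variable $s=\Lambda^{x,h}(e^-)$ is a function
of the sequences attached to the path from $x$ to $e^-$. It is thus independent of $S^e$, and
almost surely different from all $S^e_l$ with $l\geq1$. Now \eqref{eq:leapfrog} shows that
$k\in\{N^e(s),N^e(s)+1\}$ and that $\Lambda^{x,h}(e^+)=S^e_k$.
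\end{proof}

Let $\mu_i$ be the sum of the laws of $S_k$ over all $k\geq 0$ of parity $i$. It has a density
$\mu_i(y)$ on $(0,\infty)$, and $\mu_0$ has in addition a unit atom at $0$. Summing over the
values of $N(s)$, we get
\begin{equation}\label{eq:kernel}
\kappa_i(s,dy)=
\begin{cases}
e^{-(s-y)^2/2}\,\mu_i(dy)&\text{on }[0,s],\\[2pt]
\bigl(\int_{[0,s]}\rho(y-a)\,\mu_{1-i}(da)\bigr)\,dy&\text{on }(s,\infty).
\end{cases}
\end{equation}
In particular $\kappa_0(s,\{0\})=e^{-s^2/2}$, and there are no other atoms.

\subsection{Distance to the Gaussian kernel}

\begin{lem}[Renewal densities]\label{lem:renewal}
The minimum in \eqref{eq:beta} exists and is positive. There is an integer $j\geq0$ such that,
with $w(y)=(1+y)^je^{-\gamma y}$,
\[
\bigl|\mu_i(y)-(2\pi)^{-1/2}\bigr|\leq Cw(y)\qquad\text{for }y>0,\ i\in\{0,1\}.
\]
\end{lem}

\begin{proof}
The function $\hat\rho$ is entire. Since $\rho(0)=0$, two integrations by parts give
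$\hat\rho(z)=O(|z|^{-2})$ as $|z|\to\infty$ in any half-plane $\{\re z\geq-A\}$. So the equation
$\hat\rho^2=1$ has finitely many solutions in each such half-plane, and $\hat\rho$ is not a
polynomial. By Picard's theorem the equation has infinitely many solutions in $\mathbb C$. The
only one with $\re z\geq0$ is $z=0$, because $|\hat\rho|<1$ at all other points there. This
proves the first claim.

The densities $\mu_0(\cdot)$ and $\mu_1(\cdot)$ have Laplace transforms
$\hat\rho^2/(1-\hat\rho^2)$ and $\hat\rho/(1-\hat\rho^2)$. Both are $O(|z|^{-2})$ at infinity in
the half-planes above. We may therefore write the densities as inversion integrals on
$\re z=1$, and move the contour to $\re z=-\gamma'$, where $\gamma'>\gamma$ is so close to
$\gamma$ that no pole has real part in $[-\gamma',-\gamma)$. The simple pole at $0$ contributes
$1/(2\dE R)=(2\pi)^{-1/2}$. The finitely many poles on $\re z=-\gamma$ contribute
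$O(w(y))$ for a suitable $j$. The remaining integral is $O(e^{-\gamma'y})$.
\end{proof}

For $s,y>0$, let $q_i(s,y)$ be the density of $\kappa_i(s,\cdot)$ at $y$ divided by $g_s(y)$. Set
$q_i(s,y)=0$ if $s\leq0$ or $y\leq0$.

\begin{lem}[Density ratio]\label{lem:ratio}
For $s\geq1$, $y\in\dR$ and $i\in\{0,1\}$,
\[
|q_i(s,y)-1|\leq Cw\bigl((s\wedge y)_+\bigr)\leq Ce^{-\gamma(s\wedge y)/2}.
\]
\end{lem}

\begin{proof}
The case $y\leq0$ is clear. For $0<y\leq s$ we have $q_i(s,y)=\sqrt{2\pi}\,\mu_i(y)$, and
Lemma~\ref{lem:renewal} applies. Let now $y=s+v$ with $v>0$. If $\mu_{1-i}$ is replaced in
\eqref{eq:kernel} by $(2\pi)^{-1/2}da$ on $(-\infty,s]$, the integral equals $g_s(y)$. Apart from
the possible atom at $0$, the two measures differ by a density bounded by
$C(1+s)^je^{-\gamma a}$. With $a=s-b$, this density contributes at most
\[
Cw(s)e^{-v^2/2}\int_0^\infty(v+b)e^{-vb}e^{\gamma b-b^2/2}\,db\leq Cw(s)e^{-v^2/2}.
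\]
The atom contributes at most $\rho(s+v)\leq(s+1)e^{-s^2/2}e^{-v^2/2}$, which obeys the same bound.
\end{proof}

Define
\[
H_i(s)=1-\int_\dR\sqrt{q_i(s,y)}\,g_s(y)\,dy .
\]
For $s\leq0$ we have $H_i(s)=1$. For $s>0$ we have $H_i(s)<1$, and $2H_i(s)$ is the squared
Hellinger distance between $\kappa_i(s,\cdot)$ and the law of $s+Z$. The next lemma explains
why $\beta$ is the relevant inverse temperature. Although $\mu_i$ oscillates around its limit,
the lower bound holds at every height.

\begin{lem}[Hellinger distance]\label{lem:hellinger}
For $i\in\{0,1\}$,
\[
H_i(s)\leq C(1+s_+)^{2j}e^{-\beta s}\quad\text{for }s\in\dR,
\qquad\quad H_i(s)\geq ce^{-\beta s}\quad\text{for }s>0 .
\]
\end{lem}

\begin{proof}
The upper bound is trivial for $s\leq1$. For $s\geq1$, Lemma~\ref{lem:ratio} gives
\[
2H_i(s)\leq\int(q_i(s,y)-1)^2g_s(y)\,dy+e^{-s^2/2}
\leq C(1+s)^{2j}e^{-\beta s}\,\dE e^{\beta|Z|}+e^{-s^2/2}.
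\]

For the lower bound, choose $z$ with $\re z=-\gamma$ and $\omega:=\hat\rho(z)\in\{-1,1\}$. Then
$\omega^ke^{-zS_k}$ is a martingale. Up to the stopping time $N+1$, where $N=N(s)$, its modulus
is at most $e^{\gamma S_{N+1}}$. This variable is integrable, because by \eqref{eq:overshoot} the
overshoot $S_{N+1}-s$ is stochastically smaller than $R$. Optional stopping yields
\[
\dE\bigl[\omega^{N+1}e^{-z(S_{N+1}-s)}\bigr]=e^{zs}.
\]
Let $U=Y_i(s)-s$. If $U>0$, then $N+1$ has parity $i$ and $S_{N+1}-s=U$. If $U\leq0$, then $N$
has parity $i$ and $S_N=s+U$, and we condition on $(N,S_N)$. We obtain
\begin{equation}\label{eq:eigen}
\dE f(U)=\omega^ie^{zs},\qquad\text{where}\quad
f(v)=\begin{cases}e^{-zv}&\text{if }v>0,\\
\omega\,\dE\bigl[e^{-z(R+v)}\bigm| R>-v\bigr]&\text{if }v\leq0.\end{cases}
\end{equation}
By \eqref{eq:overshoot}, $|f(v)|\leq Ce^{\gamma v_+}$ and $U_+$ is stochastically smaller than
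$R$. Hence $\dE|f(U)|^2+\dE|f(Z)|^2\leq C$ uniformly in $s$. The Cauchy--Schwarz inequality gives
\[
|\dE f(U)-\dE f(Z)|\leq\bigl(2\dE|f(U)|^2+2\dE|f(Z)|^2\bigr)^{1/2}\bigl(2H_i(s)\bigr)^{1/2}
\leq C\sqrt{H_i(s)} .
\]
Letting $s\to\infty$ and using the upper bound, we find $\dE f(Z)=0$. With \eqref{eq:eigen}, the
last display now reads $e^{-\gamma s}\leq C\sqrt{H_i(s)}$.
\end{proof}

\section{The mixing time}\label{sec:mix}

\subsection{The law at a fixed time}

For $x\in V$ and $\ell\in\dR^V$, root the tree at $x$ and set
\[
Q_x(\ell)=\prod_e q_{i(e)}\bigl(\ell(e^-),\ell(e^+)\bigr),\qquad
\cH_x(\ell)=\sum_eH_{i(e)}\bigl(\ell(e^-)\bigr).
\]
Note that $Q_x(\ell)=0$ unless $\min\ell>0$. By Proposition~\ref{prop:RK}, on the set
$\{\min\ell>0\}$ the law of $\Lambda^{x,h}$ has density $Q_x$ with respect to the law of
$\Gamma^{x,h}$. Also, the change of variable $h=s+\psi(x)$ shows that, for any measurable
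$\Psi\geq0$,
\begin{equation}\label{eq:shift}
\int_\dR\dE\,\Psi(\Gamma^{x,h})\,dh=\int_\dR\dE\,\Psi(s+\psi)\,ds .
\end{equation}

\begin{prop}[Density at a fixed time]\label{prop:density}
For almost every $s>0$,
\[
1-d(ns)=\frac1n\sum_{x\in V}\dE\bigl[1\wedge Q_x(s+\psi)\bigr].
\]
\end{prop}

\begin{proof}
Let $\Psi\geq0$ be measurable on $V\times\dR^V$ and vanish outside $\{\min\ell>0\}$. We split
time according to the position of the walker and use $h=L_t(x)$ as a variable. Together with
\eqref{eq:shift}, this gives
\[
\int_0^\infty\dE\,\Psi(X_{ns},L_{ns})\,ds
=\frac1n\sum_x\int_0^\infty\dE\,\Psi(x,\Lambda^{x,h})\,dh
=\frac1n\sum_x\int_0^\infty\dE\bigl[\Psi(x,s+\psi)\,Q_x(s+\psi)\bigr]\,ds .
\]
We have $\avg{L_{ns}}=s=\avg{s+\psi}$. Multiplying $\Psi$ by an arbitrary function of
$\avg{\ell}$, we deduce that the integrands on the far left and on the far right agree for
almost every $s$. Let $\Psi$ run through the indicators of a countable generating
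$\pi$-system. It follows that, for almost every $s$, the law of $(X_{ns},L_{ns})$ on
$\{\min\ell>0\}$ has density $Q_x(\ell)$ with respect to the translate of $\pi$ by $s$. The rest
of this law is carried by $\{\min\ell=0\}$, which is a null set for that translate.
\end{proof}

\subsection{Products along the tree}

\begin{lem}[Hellinger dichotomy]\label{lem:product}
Let $x\in V$, $h\in\dR$ and $\Gamma=\Gamma^{x,h}$. For $A>0$ and $\delta\in(0,1)$,
\[
\dE\bigl[1\wedge Q_x(\Gamma);\ \cH_x(\Gamma)\geq A\bigr]\leq e^{-A},\qquad
\dE\bigl[(1-Q_x(\Gamma))_+;\ \cH_x(\Gamma)\leq\delta\bigr]\leq3\sqrt\delta .
\]
\end{lem}

\begin{proof}
Number the edges by non decreasing distance from $x$, and let $\cF_k$ be generated by the
increments of $\Gamma$ along the first $k$ edges. Denote by $q^{(k)}$ the $k$-th factor of
$Q_x(\Gamma)$ and by $H^{(k)}$ the $k$-th term of $\cH_x(\Gamma)$. Then $H^{(k)}$ is
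$\cF_{k-1}$-measurable, and
\[
\dE\bigl[q^{(k)}\bigm|\cF_{k-1}\bigr]\leq1,\qquad
\dE\bigl[\sqrt{q^{(k)}}\bigm|\cF_{k-1}\bigr]=1-H^{(k)} .
\]
So $W_k=\prod_{l\leq k}\sqrt{q^{(l)}}/(1-H^{(l)})$, with $0/0=0$, is a supermartingale. The
first bound follows from $1\wedge Q_x\leq\sqrt{Q_x}\leq W_{n-1}e^{-\cH_x}$.

Let $\nu$ be the largest $k\in\{0,\dots,n-1\}$ with $H^{(1)}+\dots+H^{(k)}\leq\delta$. Since
$\{\nu\geq k\}\in\cF_{k-1}$, and $H^{(k)}<1$ on this event, $W_{k\wedge\nu}$ is a martingale with
mean one. The variable $Q'=\prod_{l\leq\nu}q^{(l)}$ satisfies $\dE Q'\leq1$ and
$\sqrt{Q'}\geq(1-\delta)W_\nu$. Therefore $\dE(1-\sqrt{Q'})^2\leq2\delta$. To conclude, observe
that $(1-Q')_+\leq2|1-\sqrt{Q'}|$ and that $Q'=Q_x(\Gamma)$ when $\cH_x(\Gamma)\leq\delta$.
\end{proof}

\subsection{The distance to equilibrium}

\begin{proof}[Proof of Theorem~\ref{th:mix}]
Fix $u\geq1$ and put $a=\sqrt{2Du}$ and $b=\sqrt{2(\log n+u)}$. Let $\cG_x$ be the event that
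$|\psi(x)|\leq a$ and that all increments of $\psi$ along edges are at most $b$ in absolute
value. Then $\dP(\cG_x^c)\leq4e^{-u}$. Let $F^-$ be defined as $F$, with $-\psi$ in place of
$\psi$. It has the same law as $F$.

We will use two facts. First, on $\cG_x$ the profile $\ell=s'+\psi$ satisfies
\begin{equation}\label{eq:sandwich}
\tfrac12e^{-\beta b}e^{\beta(F^--s')}\leq\sum_ee^{-\beta\ell(e^-)}\leq e^{\beta b}e^{\beta(F^--s')} .
\end{equation}
Indeed, $\sum_ye^{-\beta\ell(y)}=e^{\beta(F^--s')}$, each vertex $y\neq x$ is the child end of
exactly one edge, and $x$ is the parent end of at least one edge. Second, for an interval $I$ of
length one and $\Psi\geq0$, identity \eqref{eq:shift} gives
\begin{equation}\label{eq:transfer}
\int_I\dE\bigl[\Psi(s'+\psi);\ \cG_x\bigr]\,ds'\leq(1+2a)\sup_{h}\dE\,\Psi(\Gamma^{x,h}),
\end{equation}
because only the values of $h$ within distance $a$ of $I$ contribute.

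\emph{Averaged upper bound.} Let $s\geq1$ and $\delta=e^{-2u}(1+2a)^{-2}$. By
Lemma~\ref{lem:hellinger} there is $B\leq C(\log n+u)$ such that $H_i\leq\delta/(2n)$ on
$[B,\infty)$. We treat separately the edges with $\ell(e^-)\geq B$, and we apply
Lemma~\ref{lem:hellinger} and \eqref{eq:sandwich} to the others. On $\cG_x\cap\{F^-\leq s-r\}$,
for $s'\in[s-1,s]$, this gives
\[
\cH_x(s'+\psi)\leq\delta/2+C(1+B)^{2j}e^{\beta(b+1-r)} .
\]
The numbers $b$, $\log(1+B)$ and $\log(1/\delta)$ are all at most
$C(\sqrt{\log n}+\log D+u)$. So the right-hand side is at most $\delta$ if the constant in the
definition of $r$ is large enough. Proposition~\ref{prop:density}, \eqref{eq:transfer} and the
second bound of Lemma~\ref{lem:product} yield
\begin{equation}\label{eq:avup}
\int_{s-1}^sd(ns')\,ds'\leq\dP(F>s-r)+4e^{-u}+3(1+2a)\sqrt\delta=\dP(F>s-r)+7e^{-u}.
\end{equation}

\emph{Averaged lower bound.} Let $s\geq0$ and $A=u+\log(1+2a)$. On $\cG_x\cap\{F^->s+r\}$, for
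$s'\in[s,s+1]$, either $Q_x(s'+\psi)=0$ or the profile $s'+\psi$ is positive. In the second case,
Lemma~\ref{lem:hellinger} and \eqref{eq:sandwich} give
\[
\cH_x(s'+\psi)\geq ce^{\beta(r-1-b)}\geq A,
\]
again if the constant in $r$ is large enough. Proposition~\ref{prop:density},
\eqref{eq:transfer} and the first bound of Lemma~\ref{lem:product} yield
\begin{equation}\label{eq:avlow}
\int_s^{s+1}\bigl(1-d(ns')\bigr)\,ds'\leq\dP(F\leq s+r)+4e^{-u}+(1+2a)e^{-A}
=\dP(F\leq s+r)+5e^{-u}.
\end{equation}

\emph{Conclusion.} The invariance of $\pi$ is well known, and it also follows from
\eqref{eq:avup}. Indeed, let $\lambda_s$ be the law of $(X_t,L_t-t/n)$ averaged over
$t\in[n(s-1),ns]$. Then $\lambda_s\to\pi$ in total variation as $s\to\infty$, and the semigroup at
time $t$ maps $\lambda_s$ to $\lambda_{s+t/n}$. Hence $\pi$ is invariant and $d$ is non
increasing. The theorem now follows from \eqref{eq:avup} and \eqref{eq:avlow}. For $s<1$ its upper
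bound is trivial, since we may assume $r\geq1$ and $F$ is positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cutoff}]
The first claim follows from Theorem~\ref{th:mix}, with $u$ depending only on $\varepsilon$, and
from \eqref{eq:conc} applied to $F$ and $-F$. By \eqref{eq:Fbounds}, $\sqrt{\log n}=o(\dE F)$ as
$n\to\infty$. So there is a cutoff if $\dE F/\sqrt D\to\infty$.

Conversely, suppose that $\dE F\leq A\sqrt D$ along a subsequence. By \eqref{eq:Fbounds}, we then
have $\log n\leq\beta A\sqrt D$. Thus $D\to\infty$, and $r=o(\sqrt D)$ for fixed $u$. Markov's
inequality gives $\dP(F>2A\sqrt D)\leq1/2$. On the other hand $F\geq\psi(x)$ for a vertex $x$ with
$\Var\psi(x)\geq D/4$, so that $\dP(F>4A\sqrt D)\geq2\varepsilon$, where
$\varepsilon=\Phi(-8A)/2\leq1/4$. Theorem~\ref{th:mix} shows that
\[
\tmix(1-\varepsilon)\leq(2A+o(1))\,n\sqrt D\qquad\text{and}\qquad
\tmix(\varepsilon)\geq(4A-o(1))\,n\sqrt D .
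\]
So there is no cutoff.
\end{proof}

\section{The cover time}\label{sec:cover}

A vertex is unvisited at time $\theta_x(h)$ if and only if $\Lambda^{x,h}$ vanishes there. Hence
\begin{equation}\label{eq:cov}
\{L_{\tcov}(x)>h\}=\{\tcov>\theta_x(h)\}=\{\min\Lambda^{x,h}=0\}.
\end{equation}
The laws of $\Lambda^{x,h}$ and $\Gamma^{x,h}$ may still be far apart in total variation when this
event becomes unlikely, as the star shows. We therefore compare the two fields through a coupling.

\subsection{A coupling with the free field}

Let $G_{i,s}(y)=\kappa_i(s,[0,y])$. For $s>0$ this function is continuous and strictly increasing
on $[0,\infty)$. Define
\[
J_i(s,z)=\inf\{y\geq0:G_{i,s}(y)\geq\Phi(z)\},
\]
so that $J_i(s,Z)$ has law $\kappa_i(s,\cdot)$.

\begin{lem}[Quantile coupling]\label{lem:quantile}
There is a universal $K_0\geq1$ such that, with $y=J_i(s,z)$:
\begin{enumerate}[i)]
\item if $s\wedge y\geq K_0$, then $|y-s-z|\leq Ce^{-\gamma(s\wedge y)/2}\leq1$,
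\item if $s\geq K_0$ and $s+z\geq K_0+1$, then $y\geq K_0$,
\item if $i=0$ and $y>0$, then $y\leq s+z+K_0+1$.
\end{enumerate}
\end{lem}

\begin{proof}
We first compare the tails at an arbitrary point $v$. For $v\geq s\geq1$, Lemma~\ref{lem:ratio}
gives
\[
1-G_{i,s}(v)=\bigl(1+O(e^{-\gamma s/2})\bigr)\bigl(1-\Phi(v-s)\bigr).
\]
Let now $1\leq v\leq s$. Given $s+Z\leq v$, the variable $v-s-Z$ is stochastically smaller than
$|Z|$. Therefore
\[
\int_{-\infty}^v|q_i(s,a)-1|\,g_s(a)\,da\leq Ce^{-\gamma v/2}\,\Phi(v-s).
\]
Since $\Phi(v-s)\geq g_s(v-1)$, the atom of $\kappa_i(s,\cdot)$ at $0$ has mass at most
$Ce^{-(v-1)^2/2}\Phi(v-s)$. Hence $G_{i,s}(v)=(1+O(e^{-\gamma v/2}))\Phi(v-s)$.

The derivative of $\log\Phi$ is bounded below by a positive constant on $(-\infty,1]$. So these
relative errors translate into additive errors on the quantiles. For $K_0$ large enough,
\begin{equation}\label{eq:quant}
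\bigl|\Phi^{-1}(G_{i,s}(v))-(v-s)\bigr|\leq Ce^{-\gamma(s\wedge v)/2}\leq1
\qquad\text{whenever }s\wedge v\geq K_0 .
\end{equation}
If $y>0$, then $G_{i,s}(y)=\Phi(z)$, and i) is \eqref{eq:quant} at $v=y$. For ii), take $v=K_0$ to
get $G_{i,s}(K_0)\leq\Phi(z)$.

For iii) it suffices to prove $G_{0,s}(y)\geq\Phi(y-s-K_0-1)$. If $y\leq K_0$, this follows from
$G_{0,s}(y)\geq e^{-s^2/2}\geq\Phi(-s)$. If $y>K_0$, the monotonicity of $Y_0$ and
\eqref{eq:quant} give $G_{0,s}(y)\geq G_{0,s\vee K_0}(y)\geq\Phi(y-(s\vee K_0)-1)$.
\end{proof}

Given $x\in V$ and $h>0$, take independent standard Gaussian variables $Z_e$ and define
\[
\Lambda(x)=\Gamma(x)=h,\qquad\Gamma(e^+)=\Gamma(e^-)+Z_e,\qquad
\Lambda(e^+)=J_{i(e)}\bigl(\Lambda(e^-),Z_e\bigr).
\]
Then $\Lambda$ and $\Gamma$ have the laws of $\Lambda^{x,h}$ and $\Gamma^{x,h}$. From now on
$K=K_1\log(2D)$. The universal constant $K_1$ is chosen so that $K\geq K_0+2$, and so that the
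error in Lemma~\ref{lem:quantile}~i) is at most $1/D$ when $s\wedge y\geq K-2$.

\begin{lem}[Paths that stay high]\label{lem:high}
If $\Gamma\geq K$ on the whole path from $x$ to $y$, then $|\Lambda(y)-\Gamma(y)|\leq1$.
\end{lem}

\begin{proof}
We show by induction that $|\Lambda-\Gamma|\leq k/D$ at distance $k$ from $x$ along the path.
Suppose that this holds at $e^-$, and put $s=\Lambda(e^-)$. Both $s$ and $s+Z_e$ are at least
$K-1$. Parts ii) and i) of Lemma~\ref{lem:quantile} give $\Lambda(e^+)\geq K-2$. Then part i) gives
$|\Lambda(e^+)-s-Z_e|\leq1/D$.
\end{proof}

In particular $\min\Lambda=0$ forces $\min\Gamma<K$. By \eqref{eq:cov} and the symmetry of $\psi$,
\begin{equation}\label{eq:covup}
\dP_o\bigl(L_{\tcov}(x)>h\bigr)\leq\dP\bigl(\max\psi-\psi(x)>h-K\bigr)\qquad\text{for all }x\in V.
\end{equation}

\subsection{Hitting time of zero}

Near zero, the coupling can make an error of order one on each edge. We control the number of
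such edges by showing that a path cannot stay low for long without being absorbed.

\begin{lem}[Absorption from a low point]\label{lem:absorb}
Let $m=\lceil512K^2\rceil+1$. There is a universal $p_0>0$ such that the Markov chain with kernel
$\kappa_0$, started anywhere in $[0,K]$, is at $0$ after $m$ steps with probability at least $p_0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ratio} and a Taylor expansion, as $s\to\infty$,
\[
\int\sqrt y\,\kappa_0(s,dy)=\dE\sqrt{(s+Z)_+}+O\bigl(\sqrt s\,e^{-\gamma s/2}\bigr)
=\sqrt s-\tfrac18s^{-3/2}+O(s^{-5/2}).
\]
So the left-hand side is at most $\sqrt s-s^{-3/2}/16$ for all $s$ above a universal constant
$s_0$. Let $(\xi_k)$ be the chain and $\zeta$ its exit time from $(s_0,4K)$. Then
\[
\sqrt{\xi_{k\wedge\zeta}}+\tfrac1{16}(4K)^{-3/2}(k\wedge\zeta)
\]
is a nonnegative supermartingale. It follows that $\dE\zeta\leq128K^2$ and
$\dP(\xi_\zeta\geq4K)\leq1/2$. With probability at least $1/4$, the chain thus visits $[0,s_0]$
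within $512K^2$ steps. From there it jumps to $0$ with probability at least $e^{-s_0^2/2}$, and $0$
is absorbing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cover}~i)]
The upper bound is \eqref{eq:covup} with $x=o$. For the lower bound we use the coupling rooted at
$o$, in which all edges have type $0$. Call a vertex $y$ \emph{low} if $\Lambda(y)\leq K$, and
\emph{deep} if it has a descendant $m$ generations further from $o$. Let $\sigma_1$ be the first
generation containing a vertex that is both low and deep. Let $\sigma_{l+1}$ be the first such
generation that is at least $\sigma_l+m$. These are stopping times, possibly infinite, for the
filtration that reveals $\Lambda$ generation by generation.

Given the generations up to $\sigma_l<\infty$, Lemma~\ref{lem:absorb} shows that $\Lambda$ vanishes
somewhere in generation $\sigma_l+m$ with probability at least $p_0$. With $k=\lceil u/p_0\rceil$,
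successive conditioning gives
\[
\dP(\min\Lambda>0,\ \sigma_k<\infty)\leq(1-p_0)^k\leq e^{-u}.
\]
Suppose now that $\min\Lambda>0$ and $\sigma_k=\infty$, and consider the path from $o$ to a vertex
$y$. The vertices that are both low and deep occupy at most $(k-1)m$ generations, and all but the
last $m$ vertices of the path are deep. So the path contains at most $km$ low vertices. We bound
$\Lambda(e^+)-\Lambda(e^-)-Z_e$ by Lemma~\ref{lem:quantile}. It is at most $K_0+1$ on the edges
with a low end, of which there are at most $2km$, and at most $1/D$ on the other edges. Therefore
\[
0<\Lambda(y)\leq\Gamma(y)+1+2km(K_0+1)\leq\Gamma(y)+Cu\log^2(2D)\qquad\text{for all }y .
\]
Since $\min\Gamma$ has the law of $h-\max\varphi$, we conclude that
\[
\dP(\min\Lambda>0)\leq\dP\bigl(\max\varphi<h+Cu\log^2(2D)\bigr)+e^{-u}.
\]
By \eqref{eq:cov} this is the required bound.
\end{proof}

\subsection{From local time to real time}

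\begin{proof}[Proof of Theorem~\ref{th:cover}~ii) and iii)]
\emph{Upper bound in ii).} The variable $\max\psi-\psi(x)$ is nonnegative and has mean $M$.
Integrating \eqref{eq:covup} over $h>0$ and summing over $x$, we get
\begin{equation}\label{eq:meanup}
\dE_o\tcov=\sum_x\dE_oL_{\tcov}(x)\leq n(M+K).
\end{equation}

\emph{Part iii).} Assume $M/\sqrt D\to\infty$, so that $K=o(M)$. Fix $\eta\in(0,1/3)$ and let
$h=(1-\eta)M$. Apply i) with $u=(M/\sqrt D)^{1/2}$, for which $u\log^2(2D)=o(M)$. Since
$\dE\max\varphi=M$, \eqref{eq:conc} and \eqref{eq:cov} show that $\dP_o(\tcov>\theta_o(h))\to1$.

Next, $\theta_o(h)=\sum_y\Lambda^{o,h}(y)$. Along the path from $o$ to a given $y$, the field
$\Gamma$ is a Gaussian random walk with at most $D$ steps. It stays above $(1-2\eta)M$ except with
probability $e^{-\eta^2M^2/2D}$, which tends to $0$. By Lemma~\ref{lem:high}, the expected
proportion of vertices with $\Lambda^{o,h}(y)<(1-2\eta)M-1$ tends to $0$. Hence
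$\dP_o(\tcov\geq(1-3\eta)nM)\to1$. As $\eta$ is arbitrary, this and \eqref{eq:meanup} give the
convergence in $L^1$.

\emph{Lower bound in ii).} If it failed, the ratio $\max_o\dE_o\tcov/(nM)$ would tend to $0$ along
some sequence of trees. By iii), $M/\sqrt D$ would stay bounded along this sequence. It is
therefore enough to prove that $\max_o\dE_o\tcov\geq cn\sqrt D$ for all trees.

Let $o$ be a centroid, so that each component of the tree without $o$ has at most $n/2$ vertices.
Choose a vertex $v$ at distance at least $D/2$ from $o$, and let $V'$ be the complement in $V$ of
the component of $v$. Then $|V'|\geq n/2$. Take $h=K+\sqrt D$ and use the coupling rooted at $o$.
For $y\in V'$, L\'evy's maximal inequality shows that, with probability at least
$1/2-2\Phi(-1)>1/6$, we have both $\Gamma(y)\geq h$ and $\Gamma\geq K$ on the path from $o$ to $y$.
By Lemma~\ref{lem:high}, $\dE\Lambda(y)\geq\sqrt D/6$.

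The values of $\Lambda^{o,h}$ on $V'$ are independent of $\Lambda^{o,h}(v)$. On the event
$\{\Lambda^{o,h}(v)=0\}$ we have $\tcov>\theta_o(h)\geq\sum_{y\in V'}\Lambda^{o,h}(y)$. Thus
\[
\dE_o\tcov\geq\tfrac1{12}\,n\sqrt D\ \dP\bigl(\Lambda(v)=0\bigr).
\]
It remains to bound the last probability from below. It depends only on the path from $o$ to $v$.
Applying i) with $u=3$ to this path, viewed as a tree, gives
\[
\dP\bigl(\Lambda(v)=0\bigr)\geq\dP\bigl(\sqrt{D/2}\,Z>h+C\log^2(2D)\bigr)-e^{-3}.
\]
As $D\to\infty$ the right-hand side tends to $\Phi(-\sqrt2)-e^{-3}>0$. For bounded $D$ it suffices
to note that $\dP(\Lambda(v)=0)\geq e^{-h^2/2}$. This completes the proof.
\end{proof}

\addcontentsline{toc}{section}{\refname}
\end{document}
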